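\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title[A two-sided operator van der Corput estimate]{A two-sided operator van der Corput estimate for arbitrary monotone phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine when the negative-frequency part of $e^{it\phi}f$ decays in $L^p(\R)$ at a prescribed rate. For any nondecreasing phase $\phi$, any real amplitude $f$ and $1<p<\infty$, this decay is equivalent to that of an explicit local modulus. No regularity of $\phi$ is assumed, and the constants do not depend on $\phi$. The upper bound holds for complex $f$, extends to $p=1,\infty$ as a bound on the distance to $H^p$, and contains the operator van der Corput estimates of Do and Gressman. For the phases those authors consider, and under their weighted integrability hypothesis, we also obtain a necessary and sufficient condition for complex amplitudes.
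\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the rate at which $e^{it\phi}f$ loses its negative frequencies as $t\to\infty$ when $\phi$ is increasing. Writing $C_-$ for the Fourier multiplier with symbol $\ind_{\xi<0}$, we ask when
\begin{equation}\label{decay}
\|C_-(e^{it\phi}f)\|_p=O(t^{-\gamma}).
\end{equation}
Such estimates take the place of van der Corput's lemma in the real-variable analysis of oscillatory Riemann--Hilbert problems. The closest earlier results are the following.
\begin{itemize}
\item For $\phi(x)=x$ and real $f$, the Jackson--Bernstein theory identifies \eqref{decay} with membership in the Besov space $B^\gamma_{p,\infty}$; see \cite{DL} for the periodic case.
\item Varzugin \cite{V} and Do \cite{D} proved and applied estimates of this type for nonlinear phases with finitely many stationary points and $p\ge2$.
\item Do and Gressman \cite[Theorem 2]{DG} proved, for $1<p<\infty$, that
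\begin{equation}\label{DG}
\|C_-(e^{it\phi}f)\|_p\lesssim t^{-\gamma}\Big[\|f(\phi'\ell)^{-\gamma}\|_p+\|f(\phi')^{-\gamma}\|_{X^p_\gamma}\Big].
\end{equation}
Here $f$ lives on an open set where $\phi'$ is positive and has $\gamma$ derivatives, controlled pointwise at an ``admissible'' scale $\ell(x)$. The seminorm $X^p_\gamma$ measures smoothness of order $\gamma$. Both notions are recalled below.
\item Coifman, Steinerberger and Wu \cite{CSW} later gave an $L^2$ bound on the circle for $C^1$ amplitudes and $C^2$ phases.
\end{itemize}
The goal set in \cite{DG} is to find sharp conditions on $f$ for \eqref{decay}, given $\phi$ and $\gamma$. The conditions in \eqref{DG} scale correctly, but they are not necessary, and they require a smooth phase. We give conditions that are necessary and sufficient.

Throughout, $\Omega\subset\R$ is open, $\phi:\Omega\to\R$ is nondecreasing on each component of $\Omega$, and $f\in L^p(\R)$ vanishes off $\Omega$. Let $H^p$ be the Hardy space of the upper half plane. For $1\le p,q\le\infty$ and $\gamma>0$ put
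\[
E(t):=\dist_{L^p}(e^{it\phi}f,H^p),\qquad [g]_{\gamma,q}:=\|t^\gamma g(t)\|_{L^q((0,\infty),dt/t)}.
\]
When $1<p<\infty$ we have $E(t)\approx\|C_-(e^{it\phi}f)\|_p$, so \eqref{decay} says that $[E]_{\gamma,\infty}<\infty$. Constants implied by $\lesssim$ and $\approx$ may depend on exponents, degrees and admissibility constants, but not otherwise on $\Omega$, $\phi$, $f$ or $t$. We write $C_+=1-C_-$ and $\jb{x}=(1+x^2)^{1/2}$. The Hilbert transform is $\cH$, the Hardy--Littlewood maximal operator is $M$, and $\lambda_J$ is the increasing affine map sending the endpoints of a bounded interval $J$ to $\pm1$.

A \emph{window} at time $t$ is an interval of positive length of the form
\[
J=\{x\in\Omega' : k-1\le t\phi(x)<k+1\},
\]
where $\Omega'$ is a component of $\Omega$ and $k$ is an integer. Let $\mathcal W_t$ be the family of windows, indexed by $(\Omega',k)$, and let
\[
\osc_n(g;J):=\inf\{\|g-P\|_{L^p(J)} : P\text{ a polynomial of degree at most }n\}.
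\]
We begin with polynomial phases, for which the criterion is simplest.

\begin{theorem}\label{t.poly}
Let $\phi$ be a real polynomial of degree $\nu\ge2$, let $\Omega=\{\phi'>0\}$, and let $\ell(x)$ be the distance from $x$ to the complex zeros of $\phi'$. Let $1<p<\infty$, $1\le q\le\infty$, $\gamma>0$ and $n\ge\nu(\gamma+3)$. If $f$ is real, then $[E]_{\gamma,q}\approx[W]_{\gamma,q}$, where
\[
W(t):=\|f\|_{L^p(\{t\phi'\ell\le1\})}+\Big(\sum_{J\in\mathcal W_t}\osc_n(f;J)^p\Big)^{1/p}.
\]
\end{theorem}

For a general phase we must also measure how far $\phi$ is from being affine. On a bounded window set $d_J:=t\phi-k-\lambda_J$, and on an unbounded window set $d_J:=1$. The number $\beta_J:=\|d_J\|_{L^\infty(J)}\le2$ is a flatness coefficient of the kind used by Jones \cite{J}. For an integer $N\ge1$ define
\[
\omega_J:=\beta_J^N\|f\|_{L^p(J)}+\sum_{m=0}^{N-1}\osc_{2N}(fd_J^m;J),\qquad
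\omega_N(t):=\|\omega_J\|_{\ell^p(J\in\mathcal W_t)}.
\]
The next two theorems are the main results. In both, $\phi$ may have jumps, intervals of constancy and a singular part.

\begin{theorem}\label{t.direct}
For $1\le p\le\infty$, $N\ge1$, complex $f$ and $t>0$, we have $E(t)\lesssim\omega_N(t)$.
\end{theorem}

\begin{theorem}\label{t.converse}
Let $1<p<\infty$ and $a>0$. There is $N_0=N_0(p,a)$ with the following property. If $N\ge N_0$, $\Omega$ is an interval and $f$ is real, then for all $T>0$
\begin{equation}\label{converse}
\omega_N(T)\lesssim\int_0^\infty\min\Big(\frac tT,\frac Tt\Big)^aE(t)\,\frac{dt}t.
\end{equation}
Consequently $[E]_{\gamma,q}\approx[\omega_N]_{\gamma,q}$ for $0<\gamma<a$ and $1\le q\le\infty$. In particular, \eqref{decay} holds if and only if $\omega_N(t)=O(t^{-\gamma})$.
\end{theorem}

For bi-Lipschitz phases and $\gamma<1$ the criterion takes a familiar form. Write $\|g\|_{\dot B^\gamma_{p,\infty}}=\sup_{h\neq0}|h|^{-\gamma}\|g(\cdot+h)-g\|_p$.

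\begin{corollary}\label{c.lip}
Let $\phi:\R\to\R$ be increasing and bi-Lipschitz, $1<p<\infty$ and $0<\gamma<1$. For real $f$, with constants depending also on the bi-Lipschitz constant,
\[
\sup_{t>0}t^\gamma\|C_-(e^{it\phi}f)\|_p\approx\|f\|_{\dot B^\gamma_{p,\infty}}+\|f\phi'\|_{\dot B^\gamma_{p,\infty}}.
\]
\end{corollary}

For example, if $\phi'\approx1$ has bounded variation and $f$ is a real test function, then \eqref{decay} holds with $\gamma=1/p$. No larger $\gamma$ is possible if $\phi'$ jumps at a point where $f\ne0$. When the jumps are dense, \eqref{DG} does not apply on any open set.

Our last theorem treats complex amplitudes and arbitrary $\Omega$ in the setting of \cite{DG}. Let $\sigma=\kappa+\alpha>0$, with $\kappa\ge0$ an integer and $\alpha\in[0,1]$. Suppose that $\phi\in C^{\kappa+1}(\Omega)$ and $\phi'>0$. A $1$-Lipschitz function $\ell$, positive on $\Omega$ and zero elsewhere, is \emph{admissible of order $\sigma$} if
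\[
|\phi^{(j+1)}|\ell^j\lesssim\phi'\quad(1\le j\le\kappa),\qquad
|\phi^{(\kappa+1)}(x)-\phi^{(\kappa+1)}(y)|\lesssim\frac{|x-y|^\alpha\phi'(x)}{\ell(x)^\sigma},
\]
the latter whenever $|x-y|$ is at most a fixed small multiple of $\ell(x)$. (In \cite{DG}, positivity of $\ell$ is arranged by shrinking $\Omega$.)

By \cite[Lemma 1 and Proposition 2]{DG}, there is then a family $\mathcal G$ of closed intervals $I$ with $2I\subset\Omega$, and there are smooth $\psi_I$ supported in $I$, with $\sum\psi_I=\ind_\Omega$ and $|\psi_I^{(j)}|\lesssim_j|I|^{-j}$. Each $I$ meets exactly two other members of $\mathcal G$ and is at distance $\gtrsim|I|$ from the rest. On $I$ we have $\ell\approx|I|$ and $\phi'\approx\Lambda_I:=\inf_I\phi'$. Set
\[
S(t):=\|f(1+t\phi'\ell)^{-\sigma}\|_p,\qquad
B(t):=\Big(\sum_{I\in\mathcal G}\|C_-(e^{it\Lambda_Ix}\psi_If)\|_p^p\Big)^{1/p}.
\]
Thus $[B]_{\gamma,q}$ is a localized Besov seminorm which sees only negative frequencies.

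\begin{theorem}\label{t.complex}
Let $\ell$ be admissible of order $\sigma$, and let $1<p<\infty$, $1\le q\le\infty$ and $\gamma>0$. For complex $f$ we have $[E+S]_{\gamma,q}\approx[B+S]_{\gamma,q}$.
\end{theorem}

When $\sigma=\gamma$, the quantity $[S]_{\gamma,\infty}$ is exactly the first norm on the right of \eqref{DG}. So whenever that norm is finite, \eqref{decay} holds if and only if $B(t)=O(t^{-\gamma})$.

Neither of the two hypotheses on $f$ and $\Omega$ in Theorem \ref{t.converse} can be dropped. If $\phi(x)=x$ and $f\in H^p$, then $E\equiv0$ however rough $f$ is. (For complex $f$, the theorem applied to the real and imaginary parts describes the simultaneous decay for $f$ and $\bar f$.) Next, take $p=2$, $\phi=-1/x$ on $\R\setminus\{0\}$, and $f(x)=x^{-1}g(-1/x)$, where $g$ is a real test function with $g(0)\neq0$. The map $g\mapsto f$ is unitary and preserves $H^2$, so $E$ decays rapidly. But the window $[t,\infty)$ gives $\omega_N(t)\gtrsim t^{-1/2}$ for large $t$. We do not prove a converse at $p=1,\infty$, nor one for a single complex amplitude outside the setting of Theorem \ref{t.complex}.

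The paper is arranged as follows. Section \ref{s.hardy} contains three lemmas. Section \ref{s.main} proves Theorems \ref{t.direct} and \ref{t.converse}; its main step shows that decay forces the phase to be nearly affine wherever $f$ is not small. Section \ref{s.smooth} proves Theorems \ref{t.poly} and \ref{t.complex}. Section \ref{s.appendix} recovers the estimates of \cite{DG}, now for $1\le p\le\infty$, and proves Corollary \ref{c.lip}.

\section{Hardy space considerations}\label{s.hardy}

\subsection{Exponential polynomials}
We use two standard facts, valid for $1\le p\le\infty$ \cite{G}. First, $\dist(u,H^p)$ is the supremum of $|\int uh|$ over the unit ball of $H^{p'}$. Second, for $h\in H^{p'}$ the function $h^*(x):=\sup_{y>0,\,|x'-x|\le y}|h(x'+iy)|$ satisfies $\|h^*\|_{p'}\lesssim\|h\|_{p'}$.

\begin{lemma}\label{l.exp}
Let $I$ be a compact interval and $x_0\in I$. Let $v(z)=e^{i\xi z}P(z)+e^{i\xi'z}Q(z)$, where $P,Q$ have degree at most $n$ and $\xi|I|,\xi'|I|\in[\frac12,2]$. Then for $h\in H^{p'}$,
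\[
\int_0^\infty|v(x_0+iy)h(x_0+iy)|\,dy\lesssim_n\|v\|_{L^p(I)}\|h^*\|_{L^{p'}(I)}.
\]
\end{lemma}
\begin{proof}
Rescale so that $|I|=1$. Since $(\partial-i\xi)^{n+1}(\partial-i\xi')^{n+1}v=0$, the vector $V=(v,v',\dots,v^{(2n+1)})$ solves $V'=iAV$, where $A$ ranges over a compact family of matrices with eigenvalues in $[\frac12,2]$. The resolvent formula gives $\|e^{-yA}\|\lesssim e^{-y/4}$, and compactness gives $|V(x_0)|\lesssim\|v\|_{L^1(I)}$. Hence $|v(x_0+iy)|\lesssim e^{-y/4}\|v\|_{L^p(I)}$.

One of the intervals $x_0\pm[0,\frac12]$ lies in $I$. Therefore $\int_0^{1/2}|h(x_0+iy)|\,dy\le\int_Ih^*$, and $|h(x_0+iy)|\le2\int_Ih^*$ for $y\ge\frac12$. The lemma follows.
\end{proof}

\subsection{Averages in the parameter $t$}
Let $1<p<\infty$, let $f$ be real, and fix an integer $a\ge1$. Put $u_t=e^{it\phi}f$, so that $u_{-t}=\overline{u_t}$, and define
\begin{equation}\label{error}
\cE(x):=\int_0^\infty\min(t,t^{-1})^a|C_-u_t(x)|\,\frac{dt}t.
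\end{equation}
Then $\|\cE\|_p$ is controlled by the right side of \eqref{converse} with $T=1$. Adding a constant to $\phi$ does not change $\cE$. The first estimate below is an approximate form of Bedrosian's identity \cite{B}.

\begin{lemma}\label{l.avg}
Let $n=a+1$, $\eta\in C_c^\infty(-40,40)$, $\zeta=\eta^{(n)}$ and $\rho\in C_c^\infty(\frac14,\frac34)$. Then
\begin{gather}
|\cH(f\,\zeta\circ\phi)-f\,(\cH\zeta)\circ\phi|\lesssim\|\eta\|_{C^{2n+2}}\,\cE\quad\text{a.e.},\label{bed}\\
\Big|\int f(x)\int\rho(s)\zeta\big((1-s)x+s\phi(x)\big)\,ds\,dx\Big|\lesssim\|\rho\|_{C^2}\|\eta\|_{C^{2n+2}}\int\frac{\cE(x)}{\jb x^2}\,dx.\label{radon}
\end{gather}
\end{lemma}
\begin{proof}
Normalize both norms to be one and write $\zeta(y)=\int\hat\zeta(t)e^{ity}dt$. For $j\le2$ we have $|(t\partial_t)^j\hat\zeta(t)|\lesssim\min(|t|,|t|^{-1})^n$. The difference in \eqref{bed} equals
\[
\int\hat\zeta(t)\big(\cH u_t+i\operatorname{sgn}(t)u_t\big)\,dt,
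\]
and the bracket has modulus $2|C_-u_{|t|}|$. This proves \eqref{bed}.

The integral in \eqref{radon} equals $\iint u_t(x)k_t(x)\,dx\,dt$, where
\[
k_t(x)=\int\rho(s)\hat\zeta(t/s)e^{itx(1-s)/s}\,\frac{ds}s.
\]
Two integrations by parts in the variable $(1-s)/s$ give
\[
|k_t(x)|\lesssim\min(|t|,|t|^{-1})^n\jb{tx}^{-2}\le|t|^{-1}\min(|t|,|t|^{-1})^a\jb x^{-2}.
\]
For $t>0$ we have $k_t\in H^{p'}$, so $u_t$ may be replaced by $C_-u_t$. The range $t<0$ is handled by conjugation.
\end{proof}

We shall also use the following elementary fact twice.

\begin{lemma}\label{l.weak}
Let $g$ be a real finite measure on a fixed bounded open interval, with $|\langle g,\eta^{(r)}\rangle|\le\delta\|\eta\|_{C^K}$ for all test functions $\eta$. Then there is a real polynomial $P$ of degree less than $r$, with coefficients $O(\|g\|)$, such that $|\langle g-P,\chi\rangle|\lesssim\delta\|\chi\|_{C^K}$ for all test functions $\chi$.
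\end{lemma}
\begin{proof}
Fix real test functions $\chi_j$ with $\int x^l\chi_j=\delta_{jl}$ for $0\le j,l<r$, and put $P=\sum\langle g,\chi_j\rangle x^j$. Then $\langle g-P,\chi\rangle=\langle g,\chi-\sum\chi_j\int x^j\chi\rangle$. The last test function has $r$ vanishing moments, so it equals $\eta^{(r)}$ with $\|\eta\|_{C^K}\lesssim\|\chi\|_{C^K}$.
\end{proof}

\section{Proofs of Theorems \ref{t.direct} and \ref{t.converse}}\label{s.main}

Multiplying $\phi$ by a constant, we may take $t=1$ in Theorem \ref{t.direct} and $T=1$ in Theorem \ref{t.converse}. Within a component of $\Omega$ consider the \emph{cells} $I_k=\{k\le\phi<k+1\}$. The windows are those sets $J_k=I_{k-1}\cup I_k$ which have positive length.

\subsection{The upper bound}
We approximate $u=e^{i\phi}f$ by a piecewise entire function and estimate its jumps across vertical rays. This is a discrete variant of the $\bar\partial$ technique used in \cite{MM}.

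Fix a component, and write $\omega_{(k)}=\omega_{J_k}$, or $0$ if $J_k$ is null. Call $k$ \emph{flat} if $J_k$ is a window with $\beta_{J_k}\le\frac12$. Then $J_k$ is bounded, and $I_{k-1}$ and $I_k$ each have length at least $|J_k|/4$. For flat $k$, let $P_m$ be a best approximation of degree at most $2N$ to $fd_{J_k}^m$ in $L^p(J_k)$, and put
\[
w_k=e^{i(k+\lambda_{J_k})}\sum_{m<N}\frac{i^m}{m!}P_m.
\]
For all other $k$ put $w_k=0$. We have
\begin{equation}\label{local}
\|u-w_k\|_{L^p(J_k)}\le2^N\omega_{(k)}.
\end{equation}
This follows from Taylor's formula for $e^{id_{J_k}}$ if $k$ is flat, and from the first term of $\omega_{J_k}$ if it is not.

Let $h\in H^{p'}$ and $\Gamma_x(w)=i\int_0^\infty(wh)(x+iy)\,dy$. Let $b_k$ be the right endpoint of $I_k$. For flat $k$, Cauchy's theorem on the half strip above $I_k$ gives
\[
\int_{I_k}w_kh=\Gamma_{b_{k-1}}(w_k)-\Gamma_{b_k}(w_k).
\]
Both terms are absolutely summable in $k$, by Lemma \ref{l.exp}, \eqref{local} and $f\in L^p$. Hence
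\[
\sum_k\int_{I_k}uh=\sum_k\int_{I_k}(u-w_k)h+\sum_k\Gamma_{b_k}(w_{k+1}-w_k),
\]
the last sum being over those $k$ for which $k$ or $k+1$ is flat. For such $k$, Lemma \ref{l.exp} applies to $w_{k+1}-w_k$ on $\overline{I_k}$, and $I_k\subset J_k\cap J_{k+1}$. So the $k$-th terms are $O((\omega_{(k)}+\omega_{(k+1)})\|h^*\|_{L^{p'}(I_k)})$. Summing over $k$ and over components gives $|\int uh|\lesssim\omega_N(1)\|h\|_{p'}$. This proves Theorem \ref{t.direct}.

\subsection{Comparability of nearby cells}
We turn to Theorem \ref{t.converse}. Its last assertions follow from \eqref{converse}, Theorem \ref{t.direct} and Young's inequality on the multiplicative group. To prove \eqref{converse} we may increase $a$, so let $a$ be an integer and $n=a+1$.

Fix a window $J$. Subtracting an integer from $\phi$, assume that $J=J_0$. We shall prove
\begin{equation}\label{goal}
\omega_J\lesssim\epsilon\quad\text{for every}\quad\epsilon>\|M\cE\|_{L^p(I_{-30}\cup\dots\cup I_{30})}.
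\end{equation}
These unions have bounded overlap as $J$ varies, so \eqref{goal} and the maximal theorem give \eqref{converse}. Since $\omega_J\lesssim\|f\|_{L^p(J)}$, we may assume that $\|f\|_{L^p(J)}=1$ and that $\epsilon$ is smaller than any given constant. Until Section \ref{ss.approx}, all constants depend only on $p$ and $a$.

Fix a nonzero $\eta_0\ge0$ in $C_c^\infty(\frac13,\frac23)$ and let $\zeta_j=\eta_0^{(n)}(\cdot-j)$. For $y\notin(j,j+1)$,
\[
\cH\zeta_j(y)=\frac{(-1)^nn!}\pi\int\frac{\eta_0(v-j)}{(y-v)^{n+1}}\,dv\ne0.
\]
So for distinct $j,l\in[-30,30]$, \eqref{bed} gives
\begin{equation}\label{harnack}
|f(x)|\lesssim\Big|\int_{I_j}\frac{f(y)\zeta_j(\phi(y))}{x-y}\,dy\Big|+\cE(x)\quad\text{for a.e. }x\in I_l.
\end{equation}
In particular $\|f\|_{L^p(I_l)}\lesssim\|f\|_{L^p(I_j)}+\epsilon$. It follows that $\|f\|_{L^p(I_j)}\approx1$ for $|j|\le30$. All these cells therefore have positive length, and those with $|j|<30$ are bounded.

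Let $|j|<30$. By \eqref{harnack} again, $\ind_{I_{j-1}}\cH\ind_{I_{j+1}}$ has norm $\gtrsim1$ on $L^p$. By H\"older's inequality, applied to this operator and to its adjoint, its norm is also
\[
\lesssim\min\big\{(|I_{j-1}|/|I_j|)^{1/p},\,(|I_{j+1}|/|I_j|)^{1/p'}\big\}.
\]
Thus $|I_j|\lesssim|I_{j\pm1}|$, and so $|I_j|\approx|J|$ for all $|j|<30$.

Make an affine change of variable, rescaling $f$ to preserve $L^p$ norms, so that $\overline J=[-1,1]$. Then $\int\cE\jb x^{-2}\lesssim\inf_JM\cE\lesssim\epsilon$. Put $d(x)=\phi(x)-x$, which equals $d_J$ on $J$. On $\Sigma:=\bigcup_{|j|<30}I_j$ the function $d$ is bounded, and $\|f\|_{L^1(\Sigma)}\lesssim1$. For $\eta\in C_c^\infty(-6,6)$ and $\frac14\le s\le\frac34$ let
\[
G(s):=\int f(x)\,\eta^{(n)}(x+sd(x))\,dx.
\]
Since $x$ and $\phi(x)$ have the same sign when $|x|>1$, only $x\in\Sigma$ contributes. By \eqref{radon},
\begin{equation}\label{Gweak}
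\Big|\int\rho(s)G(s)\,ds\Big|\lesssim\epsilon\|\rho\|_{C^2}\|\eta\|_{C^{2n+2}},\qquad\rho\in C_c^\infty(\tfrac14,\tfrac34).
\end{equation}

\subsection{Flatness of the phase}
We next show that $d$ is bounded near $J$ by a small power of $\epsilon$. Here $c$ denotes a positive exponent, depending only on $p$ and $a$, which may decrease from line to line.

Fill in the jumps of the graph of $\phi$ with vertical segments. Parametrize the resulting curve by $u=(x+y)/2$, writing it as $(X(u),Y(u))$. The functions $X$ and $Y$ are defined on an interval containing $[-6,6]$. They are nondecreasing and $2$-Lipschitz, and $X(\pm1)=Y(\pm1)=\pm1$. Let $D=Y-X$, and let $\mu$ be the image of $f\ind_\Sigma\,dx$ under $x\mapsto(x+\phi(x))/2$. Then $\|\mu\|\lesssim1$ and
\[
G^{(m)}(\tfrac12)=\int\eta^{(n+m)}D^m\,d\mu.
\]

Let $0\le m\le n$. We have $|G^{(m+1)}|\lesssim\|\eta\|_{C^{2n+2}}$. In \eqref{Gweak}, take $\rho$ to be the $m$-th derivative of an approximate identity of width $\delta$ at $\frac12$. This gives
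\[
|G^{(m)}(\tfrac12)|\lesssim(\epsilon\delta^{-m-3}+\delta)\|\eta\|_{C^{2n+2}},
\]
which is $O(\epsilon^c\|\eta\|_{C^{2n+2}})$ for a suitable $\delta$. Apply Lemma \ref{l.weak}, and then approximate Lipschitz test functions by mollification at a scale which is a small power of $\epsilon$. We obtain real polynomials $P_m$ with bounded coefficients and $\deg P_m<n+m$, such that
\begin{equation}\label{moments}
\Big|\int\chi\,(D^md\mu-P_m\,du)\Big|\lesssim\epsilon^c\|\chi\|_{\rm Lip}\quad\text{if }\operatorname{supp}\chi\subset[-5,5].
\end{equation}

The polynomial $P_0$ is not small. Indeed, for $x\in I_2$ the function
\[
\chi_x(u)=\frac{\zeta_0(Y(u))}{x-X(u)}
\]
is supported in $[-1,1]$ and is uniformly Lipschitz, because $x-1\ge|I_1|\gtrsim1$. The integral in \eqref{harnack} with $j=0$ is $\int\chi_x\,d\mu$. Hence $1\approx\|f\|_{L^p(I_2)}\lesssim\|P_0\|+\epsilon^c$, where $\|\cdot\|$ is the Euclidean norm of the coefficients. So $\|P_0\|\gtrsim1$.

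Compare \eqref{moments} with its case $m=0$, tested on $\chi D^m$. This shows that $\int\chi(P_0D^m-P_m)\,du=O(\epsilon^c\|\chi\|_{\rm Lip})$. Since $P_0D^m-P_m$ is uniformly Lipschitz, choosing $\chi$ to be an approximate identity gives
\begin{equation}\label{powers}
|P_0D^m-P_m|\lesssim\epsilon^c\quad\text{on }[-4,4].
\end{equation}
The cases $m=1$ and $m=n$ imply that $\|P_0^{n-1}P_n-P_1^n\|\lesssim\epsilon^c$.

Suppose for a moment that $P_0^{n-1}P_n=P_1^n$ exactly, and let $R=P_1/P_0$, so that $P_0R^n=P_n$. As $\deg P_0<n$, the rational function $R$ has no finite pole. As $\deg P_n<2n$, it is affine.

We make this quantitative with {\L}ojasiewicz's inequality \cite[Corollary 2.6.7]{BCR}: if $F_1,F_2$ are continuous semialgebraic functions on a compact semialgebraic set, and $F_2$ vanishes wherever $F_1$ does, then $|F_2|\lesssim|F_1|^c$ for some $c>0$. Apply it on the set of triples $(P_0,P_1,P_n)$ satisfying the above bounds on degrees and norms, with
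\[
F_1=\|P_0^{n-1}P_n-P_1^n\|,\qquad F_2=\min_{A\text{ affine}}\|P_1-P_0A\|.
\]
By \eqref{powers}, we obtain an affine $A$, with bounded coefficients, such that $|P_0||D-A|\lesssim\epsilon^c$ on $[-4,4]$. Every subinterval of length $\delta$ contains a point where $|P_0|\gtrsim\delta^n$, so $|D-A|\lesssim\delta+\epsilon^c\delta^{-n}$. Choosing $\delta$ and using $D(\pm1)=0$, we conclude that $|D|\lesssim\epsilon^c$ on $[-4,4]$. In the original variables, since $\epsilon$ is small,
\begin{equation}\label{flat}
[-\tfrac72,\tfrac72]\subset\Sigma,\qquad |d|\le C\epsilon^{c}\le\tfrac14\ \text{ on }[-\tfrac72,\tfrac72].
\end{equation}

\subsection{Polynomial approximation}\label{ss.approx}
Let $N_0=\max(n,1/c)$, with $c$ as in \eqref{flat}, and let $N\ge N_0$. Then $|d|^N\lesssim\epsilon$ on $[-\frac72,\frac72]$. This bounds the first term of $\omega_J$. It also allows us to treat the remaining terms by Taylor expansion, with no loss in the power of $\epsilon$.

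Let $\eta\in C_c^\infty(-3,3)$ and $K=2N+2$. By \eqref{flat} and monotonicity, only $|x|\le\frac72$ contributes to $G$, so
\[
G(s)=\sum_{m<N}\frac{s^m}{m!}\int fd^m\eta^{(n+m)}\,dx+O(\epsilon\|\eta\|_{C^K}).
\]
Apply \eqref{Gweak} with fixed functions $\rho$ dual to $1,s,\dots,s^{N-1}$. We find that each integral in this sum is $O(\epsilon\|\eta\|_{C^K})$. By Lemma \ref{l.weak} there are polynomials $Q_m$, with $\deg Q_m<n+m\le2N$, such that
\begin{equation}\label{weakQ}
\Big|\int(fd^m-Q_m)\chi\Big|\lesssim\epsilon\|\chi\|_{C^K},\qquad\chi\in C_c^\infty(-3,3).
\end{equation}

It remains to turn this into an $L^p$ bound. Let $\zeta=\zeta_2^{(l)}$ with $0\le l<N$, and let $x\in J$. Both $\zeta$ and $\zeta\circ\phi$ are supported in $(2,3)$. Taylor's formula and \eqref{weakQ} give
\[
\cH(f\,\zeta\circ\phi)(x)=\sum_{m<N}\frac{\cH(Q_m\zeta^{(m)})(x)}{m!}+O(\epsilon)
=\sum_{m<N}\frac{Q_m(x)\cH\zeta^{(m)}(x)}{m!}+O(\epsilon).
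\]
The second equality holds because $\zeta^{(m)}$ annihilates polynomials of degree less than $n+m$. On the other hand,
\[
f(x)\cH\zeta(\phi(x))=\sum_{m<N}\frac{f(x)d(x)^m\,\cH\zeta^{(m)}(x)}{m!}+O(\epsilon|f(x)|).
\]
So \eqref{bed} yields, for a.e.\ $x\in J$ and $0\le l<N$,
\[
\Big|\sum_{m<N}\cH\zeta_2^{(l+m)}(x)\,\frac{(fd^m-Q_m)(x)}{m!}\Big|\lesssim\cE(x)+\epsilon+\epsilon|f(x)|.
\]
The entries of this linear system satisfy
\[
-\pi\cH\zeta_2^{(l+m)}(x)=\int_0^\infty\tau^{l+m}\Big(\tau^n\int\eta_0(v-2)e^{-\tau(v-x)}dv\Big)d\tau.
\]
This is the moment matrix of a positive density. It is therefore positive definite, uniformly for $x\in[-1,1]$. Inverting it gives $\|fd^m-Q_m\|_{L^p(J)}\lesssim\epsilon$ for all $m<N$. This proves \eqref{goal} and Theorem \ref{t.converse}.

\section{Proofs of Theorems \ref{t.poly} and \ref{t.complex}}\label{s.smooth}

\subsection{Admissible phases}
Let $\ell$ be admissible of order $\sigma$. Call $J\in\mathcal W_t$ \emph{regular} if $t\phi'\ell\ge K_0$ somewhere on $J$. Here $K_0$ is a large constant determined by the admissibility constants.

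\begin{proposition}\label{p.adm}
Let $1\le p\le\infty$, $n\ge0$ and $b\in\R$. For complex $f$,
\[
E(t)\lesssim S(t)+\big\|(t|J|)^{-b}\osc_n(f(\phi')^{-b};J)\big\|_{\ell^p(J\in\mathcal W_t\text{ regular})}.
\]
\end{proposition}
\begin{proof}
We use Theorem \ref{t.direct} with $N=n+(\kappa+1)^2$. Since $\omega_J\lesssim\|f\|_{L^p(J)}$, the windows that are not regular contribute $O(S(t))$.

Now let $x_0\in J$ with $R:=t\phi'(x_0)\ell(x_0)\ge K_0$. By admissibility, $\phi'$ and $\ell$ are comparable to their values at $x_0$ within a small multiple of $\ell(x_0)$ from $x_0$. So for large $K_0$ the function $t\phi-k$ maps $J$ onto $[-1,1)$, and $|J|\approx\ell(x_0)/R$. We may also assume that $2|J|<\ell$ on $J$.

Regard $d=d_J$ as a function of $\lambda_J\in[-1,1]$. Then $d(\pm1)=0$, $|d^{(j+1)}|\lesssim R^{-j}$ for $1\le j\le\kappa$, and $d^{(\kappa+1)}$ varies by $O(R^{-\sigma})$. Hence $|d|+|d'|\lesssim R^{-\min(\sigma,1)}$, and both $d$ and $d'$ are within $O(R^{-\sigma})$ of polynomials of degree at most $\kappa+1$. Expanding $(1+d')^bd^m$ to order $\kappa$ in $(d,d')$, we see that it is within $O(R^{-\sigma})$ of a bounded polynomial of degree at most $\kappa(\kappa+1)$. Since $\phi'=2(1+d')/(t|J|)$ and $\beta_J^N\lesssim R^{-\sigma}$, we get
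\[
\omega_J\lesssim R^{-\sigma}\|f\|_{L^p(J)}+(t|J|)^{-b}\osc_n(f(\phi')^{-b};J).
\]
Summation over $J$ completes the proof.
\end{proof}

\subsection{Polynomial phases}
In Theorem \ref{t.poly} the function $\ell$ is admissible of every order, with constants depending only on $\nu$ and the order \cite[Proposition 5]{DG}. Take $\sigma>\gamma$. Then $S(t)\lesssim\sum_{j\ge0}2^{-j\sigma}W(2^{-j}t)$, so Proposition \ref{p.adm} with $b=0$ gives $[E]_{\gamma,q}\lesssim[W]_{\gamma,q}$.

For the converse, let $a=\lfloor\gamma\rfloor+1$ and $r=\nu(a+2)\le n$. By scaling and Young's inequality, it suffices to show that $W(1)\lesssim\|\cE\|_p$, with $\cE$ as in \eqref{error}. Put
\[
V(x)=\int_0^x|\phi'|,\qquad U_j=V^{-1}([j,j+1]),\qquad\epsilon_j=\|\cE\jb{\lambda_{U_j}}^{-2\nu}\|_p.
\]
Equivalence of norms on polynomials gives $\jb{\lambda_{U_j}}\lesssim\jb{V-j}\lesssim\jb{\lambda_{U_j}}^\nu$. Thus $\sum\epsilon_j^p\lesssim\|\cE\|_p^p$. Moreover $U_j$ meets $O(1)$ windows, and $|\lambda_{U_j}|\lesssim1$ on each of them. So it is enough to prove two bounds: $\osc_n(f;J)\lesssim\epsilon_j$ when $J$ meets $U_j$, and $\|f\|_{L^p(U_j)}\lesssim\epsilon_j$ when $U_j$ meets $\{\phi'\ell\le1\}$.

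Normalize so that $U_j=[-1,1]$ and $\phi(0)=0$. Then $\phi$ lies in the compact set $\mathcal F$ of real polynomials of degree at most $\nu$ with $\phi(0)=0$ and $\int_{-1}^1|\phi'|=1$. If $-\im w\gtrsim1$, the formula $(\phi-w)^{-a}=c_a\int_0^\infty t^{a-1}e^{it(\phi-w)}dt$ gives $|C_-(f(\phi-w)^{-a})|\lesssim\cE$. Therefore
\begin{equation}\label{test}
\Big|\int fg\Big|\lesssim\int\cE\,|\phi-w|^a|g|\quad\text{whenever }(\phi-w)^ag\in H^{p'}.
\end{equation}

Suppose that $\jb x^rg\in L^{p'}$ and that the moments of $g$ of order less than $r$ vanish. Then $(x\pm i)^rC_\pm g=C_\pm((x\pm i)^rg)$. Apply \eqref{test} with $w=-i$ to $C_+g$ and to $\overline{C_-g}$. Since $f$ is real, we obtain $|\int fg|\lesssim\epsilon_j\|\jb x^rg\|_{p'}$. By the Hahn--Banach theorem there is a polynomial $P$ of degree less than $r$ with
\begin{equation}\label{nearP}
\|(f-P)\jb x^{-r}\|_p\lesssim\epsilon_j.
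\end{equation}
This gives the first bound.

Now suppose that $\phi'\ell\le1$ somewhere on $[-1,1]$. Then $\phi$ stays away from the element $x/2$ of $\mathcal F$, because the zeros of $\phi'$ escape to infinity as $\phi\to x/2$. Every other element of $\mathcal F$ maps some point of the upper half plane into the lower half plane. By compactness there is a disc, taken from a fixed finite collection, on which $\im z\gtrsim1$ and $-\im\phi(z)\gtrsim1$. For $z$ in this disc, \eqref{test} applies with $w=\phi(z)$ and $g=(x-z)^{-1}(x+i)^{-r}$. Together with \eqref{nearP}, it gives
\[
2\pi|P(z)||z+i|^{-r}=\Big|\int Pg\Big|\lesssim\epsilon_j.
\]
So the coefficients of $P$ are $O(\epsilon_j)$, and \eqref{nearP} gives the second bound. This proves Theorem \ref{t.poly}.

\subsection{Complex amplitudes}
We now prove Theorem \ref{t.complex}. Let $I^*$ be the union of $I\in\mathcal G$ and its two neighbors. Fix $c_0>0$ such that the $2c_0|I|$-neighborhood of $I$ lies in $I^*$ and meets no further member of $\mathcal G$. A \emph{bump} is a function $\chi$ supported within $c_0|I|$ of $I$, with $|\chi^{(j)}|\lesssim|I|^{-j}$ for $j\le\kappa+1$. Fix $c<1<C$ with $3c\Lambda_I\le\phi'\le C\Lambda_I/2$ on every $I^*$. For a given $t$, put $f_I=\psi_If$ and
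\begin{gather*}
R_I=1+t\Lambda_I|I|,\qquad S_I=R_I^{-\sigma}\|f\|_{L^p(I^*)},\\
B_I(s)=\|C_-(e^{is\Lambda_Ix}f_I)\|_p,\qquad b_I=B_I(ct)+S_I.
\end{gather*}
Then $\|S_I\|_{\ell^p}\lesssim S(t)$ and $\|b_I\|_{\ell^p}\lesssim B(ct)+S(t)$.

Let $\theta=\varepsilon t\phi+\xi x$, where $\varepsilon\in\{0,\pm1\}$ and $\theta'\approx t\Lambda_I$ on $I^*$. For each bump $\chi$ there is $h\in H^\infty\cap H^p\cap H^{p'}$ with
\begin{equation}\label{bump}
|e^{i\theta}\chi-h|\lesssim R_I^{-\sigma}\jb{\lambda_I}^{-1}\quad\text{on }\R.
\end{equation}
(Compare \cite[Lemma 2]{DG}.) To see this, apply Proposition \ref{p.adm} with $p=\infty$, $b=0$ and $n=\kappa$ to the phase $\theta$ and the amplitude $(\lambda_I+i)\chi$. The domain is the interior of $I^*$, and the admissible function is the distance to its boundary. Then divide by $\lambda_I+i$.

Let $g$ be either $e^{it\phi}f_I$ or $g_I:=e^{2ict\Lambda_Ix}f_I$. In both cases $g=e^{i\theta}e^{ict\Lambda_Ix}f_I$ with $\theta$ as above, so \eqref{bump} gives $|\int g\chi|\lesssim|I|^{1/p'}b_I$ for every bump. Applying this to the Cauchy kernel and its derivatives, we get
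\begin{equation}\label{tail}
|(C_-g)^{(j)}(x)|\lesssim_j|I|^{1/p'}b_I\dist(x,I)^{-1-j}\quad\text{if }\dist(x,I)\ge2c_0|I|.
\end{equation}

For the upper bound, take $h_I$ from \eqref{bump} with $\theta=t\phi-2ct\Lambda_Ix$ and $\chi=1$ on $I$. Modulo $H^p$, the function $e^{it\phi}f_I$ equals $h_IC_-g_I+O(R_I^{-\sigma}|f_I|)$. We have $\|C_-g_I\|_p\lesssim b_I$, and by \eqref{tail},
\[
|h_IC_-g_I|\lesssim\ind_{I^*}|C_-g_I|+|I|^{-1/p}b_I\jb{\lambda_I}^{-2}.
\]
The first terms have bounded overlap. The second terms are summed in $L^p$ by duality, using $\int\jb{\lambda_I}^{-2}|v|\lesssim\int_IMv$. The result is
\begin{equation}\label{EB}
E(t)\lesssim B(ct)+S(t).
\end{equation}

For the lower bound, let $u=e^{it\phi}f$, $u_I=u\sum_{I'\cap I\ne\emptyset}\psi_{I'}$ and $\Phi_I=C_-(u-u_I)$. On $I$ we have $u=u_I$. Hence, with $\theta=Ct\Lambda_Ix-t\phi$,
\begin{equation}\label{three}
e^{iCt\Lambda_Ix}f_I=e^{i\theta}\psi_IC_+u_I+e^{i\theta}\psi_IC_-u-e^{i\theta}\psi_I\Phi_I.
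\end{equation}
By \eqref{bump}, the first term is within $O(S_I)$ of $H^p$. The second has norm $O(\|C_-u\|_{L^p(I)})$. To treat the third, let $v=\sum_{I'}|I'|^{-1/p}b_{I'}\ind_{I'}$. For $j\ge1$, \eqref{tail} gives
\[
|I|^j\sup_I|\Phi_I^{(j)}|\lesssim_j\sum_{I'\cap I=\emptyset}\frac{|I||I'|^{1/p'}b_{I'}}{\dist(I,I')^2}\lesssim\inf_IMv.
\]
Also $\|\Phi_I\|_{L^p(I)}\lesssim\|C_-u\|_{L^p(I)}+\|f\|_{L^p(I^*)}$. Thus $|I|^{1/p}\psi_I\Phi_I$ is a bump multiplied by
\[
\|C_-u\|_{L^p(I)}+\|f\|_{L^p(I^*)}+\|Mv\|_{L^p(I)}.
\]
Using \eqref{bump} once more in \eqref{three}, we arrive at
\[
B_I(Ct)\lesssim\|C_-u\|_{L^p(I)}+S_I+R_I^{-\sigma}\|Mv\|_{L^p(I)}.
\]
Given $K\ge1$, we use this when $R_I\ge K$, and the trivial bound $B_I(Ct)\lesssim K^\sigma S_I$ otherwise. Summing gives, with a constant independent of $K$,
\[
B(Ct)\lesssim E(t)+K^\sigma S(t)+K^{-\sigma}B(ct).
\]
Multiply by $t^\gamma$ and take norms in $L^q((0,T),dt/t)$. These norms are finite because $B\lesssim\|f\|_p$. For large $K$, independent of $T$, the last term can be absorbed. Letting $T\to\infty$ gives $[B]_{\gamma,q}\lesssim[E+S]_{\gamma,q}$. Together with \eqref{EB}, this proves Theorem \ref{t.complex}.

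\section{Appendix on smoothness spaces}\label{s.appendix}

We first check that Proposition \ref{p.adm} contains the main theorems of \cite{DG}. Take $b=\sigma=\gamma$ and $F=f(\phi')^{-\gamma}$. Then $S(t)\le t^{-\gamma}\|f(\phi'\ell)^{-\gamma}\|_p$. Let $j=\lfloor\gamma\rfloor$. By definition $\|F\|_{X^p_\gamma}=\|F^\sharp\|_{L^p(\Omega)}$, where $F^\sharp=|F^{(j)}|$ if $\gamma=j$, and otherwise
\[
F^\sharp(x)=\sup_{0<\delta<\ell(x)}\delta^{j-\gamma-1}\int_{-\delta/2}^{\delta/2}|F^{(j)}(x+y)-F^{(j)}(x)|\,dy.
\]
On a regular window $2|J|<\ell$, so $\osc_0(F^{(j)};J)\lesssim|J|^{\gamma-j}\|F^\sharp\|_{L^p(J)}$. Integrating $j$ times gives $\osc_j(F;J)\lesssim|J|^\gamma\|F^\sharp\|_{L^p(J)}$. This proves \eqref{DG} with $E(t)$ on the left, for all $1\le p\le\infty$.

Similarly, $\osc_{k-1}(F;J)\lesssim|J|^{k+1/p-1/q}\|F^{(k)}\|_{L^q(J)}$. If $1\le q\le p$ and $s:=k-\gamma+\frac1p-\frac1q\ge0$, we may therefore replace $\|F\|_{X^p_\gamma}$ by $\|\ell^sF^{(k)}\|_q$. This contains \cite[Theorem 3]{DG}.

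\begin{proof}[Proof of Corollary \ref{c.lip}]
The windows have length $\approx1/t$, and every interval whose length is a small multiple of $1/t$ lies in one of them. By the standard description of Besov spaces through local approximation, together with Marchaud's inequality \cite{DL}, we have for each fixed $n\ge0$ and $g\in L^p$
\begin{equation}\label{besov}
\|g\|_{\dot B^\gamma_{p,\infty}}\approx\sup_{t>0}t^\gamma\|\osc_n(g;J)\|_{\ell^p(\mathcal W_t)}.
\end{equation}
Let $c_J$ be the best constant approximation to $f$ in $L^p(J)$, and put $o_J=\osc_0(f;J)+\osc_0(f\phi';J)$. Then $|c_J|\osc_0(\phi';J)\lesssim o_J$. The function $d_J$ vanishes at the endpoints of $J$, and $d_J'/t$ is $\phi'$ minus its mean on $J$. Hence $\beta_J\lesssim|J|^{-1/p}\osc_0(\phi';J)$, and so $\beta_J\|f\|_{L^p(J)}\lesssim o_J$. Theorem \ref{t.direct} with $N=1$ now gives the upper bound.

Conversely, suppose that $E(t)\le t^{-\gamma}$ for all $t$. By Theorem \ref{t.converse}, $\omega_N(t)\lesssim t^{-\gamma}$ for some $N\ge2$. The terms $m=0$ and \eqref{besov} give $\|f\|_{\dot B^\gamma_{p,\infty}}\lesssim1$. The terms $m=1$ give
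\begin{equation}\label{mone}
|c_J|\,t\osc_{2N}(\phi;J)\lesssim\omega_J+\osc_0(f;J).
\end{equation}
Let $\rho_r$ be a standard approximate identity supported in $(-r,r)$ whose moments of orders $1,\dots,2N$ vanish. Put $a_r=\phi'*\rho_r$ and $\Delta_r=a_r-a_{2r}$. Let $t$ be a small multiple of $1/r$. Each $x$ then satisfies $[x-2r,x+2r]\subset J$ for some $J\in\mathcal W_t$, and
\[
|\Delta_r(x)|+r|\Delta_r'(x)|\lesssim\min\{1,\ t|J|^{-1/p}\osc_{2N}(\phi;J)\}.
\]
Writing $f=c_J+(f-c_J)$ and using \eqref{mone}, we get $\|f\Delta_r\|_p+r\|f\Delta_r'\|_p\lesssim r^\gamma$. Now $\phi'-a_r=\sum_{j<0}\Delta_{2^jr}$ a.e., and $a_r'=\sum_{j\ge0}\Delta'_{2^jr}$. Since $0<\gamma<1$, it follows that
\[
\|f(\phi'-a_r)\|_p+r\|fa_r'\|_p\lesssim r^\gamma.
\]
Finally, $f_r=f*\rho_r$ satisfies $\|f-f_r\|_p+r\|f_r'\|_p\lesssim r^\gamma$, and $|a_r|+r|a_r'|\lesssim1$. Hence $\|f\phi'-f_ra_r\|_p+r\|(f_ra_r)'\|_p\lesssim r^\gamma$ for all $r>0$, which gives $\|f\phi'\|_{\dot B^\gamma_{p,\infty}}\lesssim1$.
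\end{proof}

\end{document}
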